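# 3D BEC Bright Vortex Solitons under Transverse Confinement: The Critical Number from the Full Gross-Pitaevskii Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive Bose-Einstein condensate (BEC) in a harmonic waveguide forms bright solitons up to a critical number $N_c$ of atoms. The nonpolynomial Schrödinger equation (NPSE) gives $N_c=(2/3)a_\perp/|a_s|$ without vorticity, and a value that grows linearly with the vorticity $S$. We study $N_c$ in the three-dimensional Gross-Pitaevskii equation (3D GPE), with no approximation. For every $S\ge1$ we prove explicit upper and lower bounds on $N_c$, and we show that below $N_c$ there are solitons stable against axisymmetric perturbations. For large $S$ we obtain the first two terms exactly: $N_c\simeq2.925\sqrt S\,(1-0.63\,S^{-2/3})\,a_\perp/|a_s|$. The linear law of the NPSE is therefore incorrect. Near the threshold the soliton is a thin ring whose cross-section is the Townes profile.

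## 1. Introduction

At zero temperature, the wavefunction of a dilute condensate of $N$ atoms in a harmonic waveguide obeys the 3D GPE

$$i\hbar\,\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+\frac12m\omega_\perp^2r^2+\frac{4\pi\hbar^2a_s}{m}|\psi|^2\Big]\psi ,\tag{1.1}$$

where $(r,\theta,z)$ are cylindrical coordinates and $\int|\psi|^2=N$. For a negative scattering length $a_s$ this equation has bright solitons, which have been observed [1]. Its only dimensionless parameter is $\gamma=N|a_s|/a_\perp$, with $a_\perp=\sqrt{\hbar/m\omega_\perp}$.

Using the NPSE, which assumes a Gaussian transverse profile, Salasnich [2] found that solitons exist only up to $\gamma=2/3$. Numerical solutions of Eq. (1.1) give about $0.675$ [3]. Existence and stability were proved for small $\gamma$ in Ref. 4, and an explicit range is given in Ref. 5.

Numerical [6] and variational [7] studies indicate that a soliton with vorticity $S$ holds more atoms. The closest earlier work is Ref. 8, which extends the NPSE to the transverse profile $r^Se^{-r^2/2\sigma^2}$. A rescaling of $z$ reduces that equation to the case $S=0$, and its threshold is

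$$\gamma_{\rm NPSE}(S)=\frac23\sqrt{S+1}\;\frac{4^S(S!)^2}{(2S)!}\sim\frac{2\sqrt\pi}{3}\,S .\tag{1.2}$$

In this paper we prove that the threshold $\gamma_c(S)$ of Eq. (1.1), defined in §3, satisfies

$$\gamma_T\big(\sqrt S-2^{-1/2}\big)<\gamma_c(S)<3.15\sqrt{S+2}\qquad(S\ge1),\tag{1.3}$$

$$\gamma_c(S)=\gamma_T\sqrt S\,\Big[1-\frac38(4\kappa)^{1/3}S^{-2/3}+o(S^{-2/3})\Big]\qquad(S\to\infty).\tag{1.4}$$

The constants come from the Townes profile $Q$, the positive radial decaying solution of $\nabla^2Q-Q+Q^3=0$ in the plane:

$$M=\int Q^2,\qquad\gamma_T=\frac M4\simeq2.925,\qquad\kappa=\frac1M\int|{\bf x}|^2Q^2\simeq1.19 .$$

These values are standard [9,10]. The proofs use them only through $\gamma_T>2.924$ and $\kappa<1.25$.

## 2. From 3D GPE to a Planar Problem

We measure lengths in units of $a_\perp$ and times in units of $\omega_\perp^{-1}$. For an integer $S\ge1$ we write

$$\psi=\sqrt{\frac N{2\pi r}}\;v(r,z,t)\,e^{iS\theta},\qquad s=\sqrt{S^2-\tfrac14}.$$

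The dynamics preserves this form, and on the half-plane $r>0$ one has exactly

$$2i\,\partial_tv=\Big[-\partial_r^2-\partial_z^2+\frac{s^2}{r^2}+r^2-\frac{4\gamma}{r}|v|^2\Big]v .\tag{2.1}$$

With integrals taken over $dr\,dz$, the conserved energy is

$$E=H-2\gamma I,\qquad H=\int|\nabla v|^2+\Big(\frac{s^2}{r^2}+r^2\Big)|v|^2,\qquad I=\int\frac{|v|^4}{r}.$$

A *state* is a function with $\int|v|^2=1$ and $H<\infty$. Writing $\langle F\rangle=\int F|v|^2$, we define

$$k=\int|\partial_rv|^2,\quad q=\int|\partial_zv|^2,\quad R=\langle r^{-2}\rangle^{-1/2},\quad p=\langle r^2\rangle-R^2,\quad k_0=k-\frac1{4R^2}.$$

Then

$$H=k+q+p+\frac{s^2}{R^2}+R^2=k_0+q+p+\frac{S^2}{R^2}+R^2 .\tag{2.2}$$

The variable $u=r/R$ satisfies $\langle u^{-2}\rangle=1$, so that

$$p=R^2\langle(u-1/u)^2\rangle=\langle(r-R)^2(1+1/u)^2\rangle.\tag{2.3}$$

For every real $a$, integration by parts gives

$$0\le\int\Big|\partial_rv+\Big(ar-\frac{aR^2+1/2}{r}\Big)v\Big|^2=k_0+a^2p-2a .$$

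Choosing $a=1/p$ we obtain

$$kp>k_0p\ge1,\qquad H\ge2S+2+q .\tag{2.4}$$

**The interaction energy.** Recall that $\int|\nabla Q|^2=\frac12\int Q^4=M$, and that $Q$ and $\nabla Q$ decay exponentially. The sharp Gagliardo-Nirenberg inequality in the plane is [9]

$$\int f^4\le\frac2M\int f^2\int|\nabla f|^2 .\tag{2.5}$$

We transfer it to the weights $r^{-n}$, $n=1,2$, by a classical symmetrization [11]. The Beckenbach-Radó theorem states that $(\oint e^{\varphi}d\ell)^2\ge4\pi\int e^{2\varphi}$ on a smooth Jordan domain when $\varphi$ is subharmonic. It applies to $\varphi=-\frac n2\ln r$. By filling holes and adding components, it extends to all smooth bounded open sets with closure in the half-plane.

Let $v\ge0$ be smooth with compact support, and let $A(t)=\int_{v>t}r^{-n}$. The coarea formula and the Schwarz inequality give

$$\int|\nabla v|^2\ge\int dt\,\frac{\big(\oint_{v=t}r^{-n/2}d\ell\big)^2}{|A'(t)|}\ge\int dt\,\frac{4\pi A(t)}{|A'(t)|}=\int|\nabla f|^2 .$$

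Here $f$ is the radial decreasing function whose level sets have Euclidean area $A(t)$. Since $\int f^j=\int v^jr^{-n}$ for $j=2,4$, Eq. (2.5) yields $\int v^4r^{-n}\le(2/M)\langle r^{-n}\rangle(k+q)$. Optimizing over dilations in $z$ and using density, we find for every state

$$\int\frac{|v|^4}{r^n}\le\frac{\langle r^{-n}\rangle\sqrt{kq}}{\gamma_T},\qquad n=1,2.\tag{2.6}$$

Because $\langle r^{-1}\rangle\le1/R$, it follows that

$$G\equiv\frac{\sqrt{kq}}{\gamma_TRI}\ge1 .\tag{2.7}$$

When $G$ is close to one, Eq. (2.4) can be improved. For any sequence of states,

$$G\to1,\quad kR^2\to\infty\qquad\Longrightarrow\qquad\liminf kp\ge\kappa .\tag{2.8}$$

To prove this we may assume that $kp$ is bounded. Define

$$f(\xi,\zeta)=(4kq)^{-1/4}\,|v|\big(R+\xi/\sqrt{2k},\ \zeta/\sqrt{2q}\big),$$

extended by zero to the plane. Then $\int f^2=1$, $\int|\nabla f|^2\le1$ and $\int f^4/u=2/(MG)$. By Eq. (2.3) and the Sobolev inequality,

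$$\Big|\int f^4(1/u-1)\Big|\le\|f\|_6^3\,\sqrt p/R\to0 .$$

Hence $f$ is an optimizing sequence for Eq. (2.5). Such normalized sequences are compact up to translations, and the positive optimizer is unique [9,12]. Along a subsequence, translates of $f$ therefore converge to $Q/\sqrt M$ in $L^2$.

Now $kp=\frac12\int\xi^2(1+1/u)^2f^2$. Since this is bounded, the shifts in $\xi$ are bounded, and we may assume that they tend to some $\xi_0$. Moreover $u\to1$ at fixed $\xi$. Fatou's lemma gives $\liminf kp\ge\frac2M\int(\xi+\xi_0)^2Q^2\ge\kappa$, which proves Eq. (2.8).

**Comparison states.** We use two families. The first is

$$w\propto r^{\alpha+1/2}e^{-ar^2/2}\,{\rm sech}(\sqrt{3q}\,z),\qquad\alpha,a,q>0 .\tag{2.9}$$

In the NPSE profile $\alpha=S$, whereas here $\alpha$ is free. The parameter $q$ agrees with the moment defined above, and direct integration gives

$$k_0=a,\quad p=\frac1a,\quad R^2=\frac\alpha a,\quad I=a\,b_\alpha\sqrt{\frac q3},\qquad b_\alpha=\frac{\Gamma(\alpha+1/2)}{\sqrt\pi\,\Gamma(\alpha+1)} .$$

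The convexity of $\ln\Gamma$ implies

$$\pi\alpha\le b_\alpha^{-2}\le\pi(\alpha+\tfrac12).\tag{2.10}$$

The second family consists of *Townes rings*. Given $k,q,R>0$ with $\beta=kR^2$ large, there is a state $w$ with $q(w)=q$, $R(w)=R$ and

$$k(w)=k\,[1+O(\beta^{-1})],\quad p(w)=\frac\kappa k\,[1+O(\beta^{-1})],\quad I(w)=\frac{\sqrt{kq}}{\gamma_TR}\,[1+O(\beta^{-1})].\tag{2.11}$$

To construct it, multiply $Q(\sqrt{2k}(r-R),\sqrt{2q}\,z)$ by a fixed smooth even cutoff in $\epsilon=r/R-1$, equal to one near $\epsilon=0$ and supported in $|\epsilon|<1/2$, and normalize. The cutoff produces errors exponentially small in $\sqrt\beta$. The odd moments of $\epsilon$ vanish, and $\langle\epsilon^4\rangle=O(\beta^{-2})$. Up to $O(\beta^{-2})$ one then has

$$\langle r^2\rangle/R^2=1+\frac{\kappa}{4\beta},\qquad R^2\langle r^{-2}\rangle=1+\frac{3\kappa}{4\beta}.$$

Together with the identities for $Q$, this gives Eq. (2.11). Dilations of $r$ and $z$ by factors $1+O(\beta^{-1})$ then fix $R(w)$ and $q(w)$ exactly.

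## 3. 3D BEC Bright Vortex Solitons

The energy is not bounded from below at large $\gamma$, and a soliton need only be separated from collapse by a barrier. Following Ref. 4, we call *metastable soliton* a state that, for some $B$, minimizes $E$ among the states with $H<B$. It gives a stationary solution $ve^{-i\mu t}$ of Eq. (2.1), which a Galilean boost along $z$ sets in motion at any velocity. We define $\gamma_c(S)$ as the supremum of the couplings at which a metastable soliton exists.

Another usual notion is that of *ground state* at a chemical potential $\mu<S+1$. This is a stationary solution of least action, that is, one that minimizes $(H-2\mu)^2/I$ among all states. It satisfies $H-2\mu=4\gamma I$ and need not be stable.

A soliton $v$ of either kind has the properties

$$H(w)\le H(v)\ \Longrightarrow\ I(w)\le I(v),\qquad\qquad q=\gamma I .\tag{3.1}$$

The first holds for all states $w$ by minimality. The second is stationarity under the dilation $v\to\sqrt b\,v(r,bz)$, which multiplies $q$ by $b^2$ and $I$ by $b$.

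**Existence and stability.** We say that there is a *barrier* at $B$ if

$$e\equiv\inf_{H\le B}E<\inf_{H=B}E .$$

Let us show that a barrier produces a metastable soliton. The state (2.9) with $\alpha=S$, $a=1$ and small $q$ has $H=2S+2+q$ and $E<2S+2$. Hence $e<2S+2$. By Eqs. (2.4) and (2.7), $I$ and $q$ stay away from zero along any minimizing sequence $v_j$. It follows that $\limsup H(v_j)<B$. Otherwise, a dilation in $z$ by a factor tending to one would bring a subsequence to the level $H=B$ with energy tending to $e$.

The corresponding 3D wavefunctions are bounded in $H^1$ and do not tend to zero in $L^4$. By Lions' lemma [12], some unit balls contain a fixed fraction of their norm. These balls stay near the axis, because $\langle r^2\rangle\le B$. After translations in $z$, a subsequence of $v_j$ thus converges weakly and almost everywhere to some $v\ne0$.

Suppose that $\nu=\int|v|^2<1$, and consider

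$$\sqrt{t/\nu}\;v+\sqrt{(1-t)/(1-\nu)}\,(v_j-v).$$

Its norm tends to one, and for $t$ near $\nu$ it satisfies $\limsup H<B$. Let $H'$ and $I'$ be subsequential limits of $H(v_j-v)$ and $I(v_j-v)$. By the Brezis-Lieb lemma [13], its energy tends to

$$\frac t\nu H(v)+\frac{1-t}{1-\nu}H'-2\gamma\Big[\frac{t^2}{\nu^2}I(v)+\frac{(1-t)^2}{(1-\nu)^2}I'\Big].$$

This strictly concave function of $t$ would have a local minimum at $t=\nu$, which is impossible. So $\nu=1$, and interpolation gives $I(v_j)\to I(v)$. Therefore $E(v)=e$, and $v_j\to v$ in the norm $H^{1/2}$.

Equation (1.1) is locally well posed in this norm, and a solution continues as long as $H$ is bounded [4]. States close to the set of minimizers cannot cross the barrier, by conservation of energy, so they never collapse. They also remain close to that set for all times. Otherwise one would obtain a minimizing sequence staying away from it, contrary to the compactness just proved. This is the argument of Ref. 14, and it gives orbital stability at fixed vorticity.

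Now let $v$ satisfy Eq. (3.1) at a coupling $\gamma_0$, and take $0<\gamma<\gamma_0$. At the coupling $\gamma$, all states with $H=H(v)$ have $E\ge E(v)$. On the other hand, the dilation of $v$ in $z$ has $dE/db=2(\gamma_0-\gamma)I>0$ at $b=1$. Taking $b$ slightly below one lowers both $H$ and $E$, so there is a barrier at $H(v)$.

Thus *for every $0<\gamma<\gamma_c(S)$ there is an orbitally stable set of metastable solitons. For $\gamma>\gamma_c(S)$ there is no metastable soliton, and no ground state at any chemical potential.*

**Lower bound.** For any state put $h=H-2s$ and $\lambda=\sqrt s/R$. Equation (2.2) becomes $h=k+q+p+s(\lambda-1/\lambda)^2$. Since $\lambda(\lambda-1/\lambda)^2\ge4(\lambda-1)^2$, Eq. (2.7) gives

$$2\gamma_T\sqrt s\,I=\frac{2\lambda\sqrt{kq}}G\le\lambda(h-p)-4s(\lambda-1)^2\le h-p+\frac{h^2}{16s}.\tag{3.2}$$

Let $D=S+1-s$ and $\eta=\sqrt{D/8s}$, so that $\eta<0.41$. Consider the level $h=16s\eta=2D/\eta$, which lies above $H=2S+2$. On this level, Eq. (3.2) gives $E\ge2s+\eta h=2S+2$ if

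$$\frac\gamma{\gamma_T}\le\sqrt s\,\frac{1-\eta}{1+\eta}=\sqrt s-\frac{\sqrt{D/2}}{1+\eta}.$$

There is then a barrier. Since $S-s\le1/8s\le\eta^2$, the right-hand side falls short of $\sqrt S$ by at most

$$2^{-1/2}\Big[\eta^2+\frac{1+\eta^2/2}{1+\eta}\Big]<2^{-1/2}.$$

This proves the lower bound in Eq. (1.3).

**Upper bound.** Let $v$ be a metastable soliton, and put $T=k+s^2/R^2=k_0+S^2/R^2$. Stationarity under dilations in $r$, together with $q=\gamma I$, gives

$$T-\langle r^2\rangle=2q,\qquad\gamma=\gamma_TRG\sqrt{q/k}.\tag{3.3}$$

The NPSE profile allows dilations, but it does not allow the ring to move at fixed thickness. This motion supplies a further condition. The state $v(r-\tau,z)$, extended by zero, cannot have lower energy than $v$ for small $\tau>0$. Letting $\tau\to0$, by monotone convergence and Eq. (2.6) with $n=2$,

$$s^2\langle r^{-3}\rangle-\langle r\rangle\le\gamma\int\frac{|v|^4}{r^2}\le\frac{Gq}R .$$

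We multiply by $R$ and subtract $s^2/R^2-\langle r^2\rangle=2q-k$. The result is

$$\frac kq\ge2-G+\frac Pq,\qquad P=\frac{s^2}{R^2}\langle u^{-3}-1\rangle+R^2\langle u^2-u\rangle.\tag{3.4}$$

Adding multiples of $\langle u^{-2}-1\rangle=0$, we find

$$P=\Big\langle(r-R)^2\Big[\frac{s^2}{R^4}\,\frac{u+2}{2u^3}+\frac{2u^2+2u+1}{2u^2}\Big]\Big\rangle\ge\frac p2 .\tag{3.5}$$

Next we use the states (2.9) in Eq. (3.1). Let $\alpha_0=k_0R^2$. By Eq. (2.4),

$$T\langle r^2\rangle\ge\phi(\alpha_0),\qquad\phi(\alpha)=(1+S^2/\alpha)(\alpha+1)\ge\phi(S)=(S+1)^2 .$$

The state (2.9) has $T\langle r^2\rangle=\phi(\alpha)$. Give it the same $q$ and $T$ as $v$, so that $a=\alpha T/(\alpha+S^2)$. Then $H(w)\le H(v)$ both for $\alpha=S$ and for $\alpha=\alpha_0$.

For $S=1$, the choice $\alpha=1$ gives $\gamma\le4\sqrt{3q}/T$, while Eq. (3.3) gives $2q\le T-4/T$. Maximizing over $T$, we obtain $\gamma\le2^{3/2}3^{-1/4}<2.15$, which is stronger than the bound in Eq. (1.3).

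For $S\ge2$ we choose $\alpha=\max(\alpha_0,S)$. With $g=\sqrt{3\pi}/\gamma_T<1.05$, Eq. (2.10) gives

$$G\le g\,\frac{\sqrt{\alpha_0+1/4}}{\alpha_0+S^2}\;\frac{(\alpha+S^2)\sqrt{\alpha+1/2}}{\alpha}.$$

The first fraction increases with $\alpha_0$ for $\alpha_0\le S$, so we may replace $\alpha_0$ by $\alpha$. Hence

$$G\le g\Big(1+\frac3{8S}\Big).\tag{3.6}$$

Finally, take the state (2.9) with the same $q$ as $v$, with $\alpha=Sa$, and with $a\ge1$ fixed by

$$a+1/a=k_0+p+(S/R-R)^2 .$$

It has the same $H$ as $v$. The right-hand side is at least $k_0+1/k_0$. It is also at least $2+(S/R-R)^2/S=S/R^2+R^2/S$. Therefore $a\ge k_0$ and $a\ge S/R^2$, so that $k\le a(1+1/4S)$. Equations (3.1) and (2.10) now give

$$\gamma^2\le3\pi\Big(S+\frac12\Big)\frac qa\le3\pi\Big(S+\frac12\Big)\Big(1+\frac1{4S}\Big)\frac qk .\tag{3.7}$$

By Eqs. (3.4) and (3.6), $k/q\ge0.95\,(1-0.415/S)$. Thus, for $S\ge2$,

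$$\gamma^2\le\frac{3\pi}{0.95}\,\frac{(S+1/2)(S+1/4)}{S-0.415}\le\frac{3\pi}{0.95}(S+2).$$

Since $3\pi/0.95<3.15^2$, the proof of Eq. (1.3) is complete.

Note that $\gamma_{\rm NPSE}^2\ge\frac{4\pi}9S(S+1)$, by Eq. (2.10). The NPSE threshold therefore exceeds our upper bound for every $S\ge8$.

## 4. Solitons with Large Vorticity

In this section $S\to\infty$, and $c=\frac38(4\kappa)^{1/3}$.

**Lower bound.** Fix $\tau>0$ and let $h=\tau S^{1/3}$. We claim that, uniformly on the level $H=2s+h$,

$$2\gamma_T\sqrt s\,I\le h+\frac{h^2}{16s}-\frac{2\kappa}h+o(S^{-1/3}).\tag{4.1}$$

It suffices to consider sequences of states for which the left-hand side exceeds $h-1$. Since $s(\lambda-1/\lambda)^2\le h$, we have $\lambda\to1$. The inequalities $2\lambda\sqrt{kq}/G\ge h-1$ and $k+q\le h$ then force $G\to1$ and $2k/h\to1$. By Eq. (2.8), $p\ge(2\kappa-o(1))/h$, and Eq. (3.2) gives the claim.

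This bound is attained by the Townes ring with

$$\lambda=1+\frac h{8s},\qquad2k=2q=h-\frac{2\kappa}h-\frac{h^2}{16s}.$$

Indeed, by Eq. (2.11) this ring has $H=2s+h+O(1/S)$, and it gives equality in Eq. (4.1) with error $O(1/S)$.

Now take $\gamma=\gamma_T\sqrt s\,(1-c'S^{-2/3})$. The quantity

$$2s+S^{-1/3}\big[F(\tau)+o(1)\big],\qquad F(\tau)=c'\tau-\frac{\tau^2}{16}+\frac{2\kappa}\tau ,$$

is a lower bound for $E$ on the level, and it is also the energy of the ring. At $\tau^3=32\kappa$ one has $F'=c'-c$. If $c'>c$, we can thus choose $\tau_1<\tau_2$ with $F(\tau_1)<F(\tau_2)$. For large $S$ the level of $\tau_2$ is then a barrier, and so

$$\gamma_c\ge\gamma_T\sqrt S\,\big[1-(c+o(1))S^{-2/3}\big].\tag{4.2}$$

**Upper bound.** Take any sequence of metastable solitons with $\gamma\ge\gamma_T(\sqrt S-1)$. By Eq. (3.3),

$$Z\equiv\frac{\gamma_T^2S}{\gamma^2}=\frac S{R^2}\,\frac k{qG^2}\le1+o(1).\tag{4.3}$$

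For large $S$, Eqs. (3.4), (3.6) and (3.7) give

$$G\le1.05,\qquad0.95+P/q\le k/q\le1.11 .$$

Consequently $p\le2P\le0.32\,q$. Since $kp>1$, both $k$ and $q$ exceed one. Equation (4.3) also gives $R^2>0.8\,S$.

To sharpen the bound on $G$, define

$$\delta=\frac1q\max\Big(\frac\kappa k-p,\,0\Big)\le\frac{p}{4q}\le\frac P{2q}\le0.08 ,$$

where we used $kp>1$ and $\kappa<1.25$. Consider the Townes ring with the same $k$ and $R$ as the soliton, and with $q$ replaced by $q(1-\delta)-C/S$. The errors that Eq. (2.11) produces in $H$ are $O(1/S)$. Hence $H(w)\le H(v)$ for a suitable constant $C$, and Eq. (3.1) gives

$$G\le(1-\delta)^{-1/2}+O(1/S)\le1+0.55\,\delta+O(1/S).\tag{4.4}$$

It follows that $G^2+G-2=(G+2)(G-1)\le1.7\,\delta+O(1/S)$. Equation (3.4) becomes

$$\frac kq\ge G^2+\Delta-O(1/S),\qquad\Delta=\frac Pq-1.7\,\delta\ge0.15\,\frac Pq .$$

The first relation in Eq. (3.3) can be written as

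$$\frac{s^2}{R^4}=1+\frac{2q-k+p}{R^2}.\tag{4.5}$$

Since $2q-k\ge0.89\,q$, it implies $R^2<S$. Inserting these results in Eq. (4.3), we obtain

$$Z\ge\Big(1+\frac{2q-k}S\Big)^{1/2}\Big[1+\frac\Delta{G^2}-O(1/S)\Big].\tag{4.6}$$

Because $Z\le1+o(1)$, Eq. (4.6) forces $Z\to1$, $q/S\to0$ and $P/q\to0$. Then $G\to1$ by Eq. (4.4), $s/R^2\to1$ by Eq. (4.5), and $k/q\to1$ by Eq. (4.3).

We can now apply Eq. (2.8), which gives $\delta=o(q^{-2})$. Its proof also gives $\liminf kP\ge\kappa$. Indeed, a bound on $kP$ is a bound on $kp$, and the square bracket in Eq. (3.5) tends to $4$ at fixed $\xi$, as does the factor $(1+1/u)^2$ in Eq. (2.3). Therefore

$$Z\ge1+(1-o(1))\Big(\frac q{2S}+\frac\kappa{q^2}\Big)-O(1/S).\tag{4.7}$$

The term $q/2S$ comes from the contraction of the ring under its own attraction. The term $\kappa/q^2$ comes from the squeezing of its cross-section by the trap. Their sum has the minimum value $2cS^{-2/3}$, reached only at $q=(4\kappa S)^{1/3}$.

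This gives the converse of Eq. (4.2) and proves Eq. (1.4). The critical number is thus

$$N_c=\frac M4\,\frac{a_\perp}{|a_s|}\sqrt S\,\Big[1-\frac38(4\kappa)^{1/3}S^{-2/3}+o(S^{-2/3})\Big].\tag{4.8}$$

The proof also determines the shape of the soliton near the threshold. If $N/N_c=1-o(S^{-2/3})$, Eq. (4.7) forces $k\sim q\sim(4\kappa S)^{1/3}$. The soliton is then a ring of radius $\sqrt S\,a_\perp$. By the proof of Eq. (2.8), its cross-section, centered and measured in units of $(32\kappa S)^{-1/6}a_\perp$, converges in $L^2$ to the Townes profile. In particular, its peak axial density is at least of order $S^{2/3}/|a_s|$, far above the value $1/(2|a_s|)$ found in Ref. 2 without vorticity. Rings with a Townes cross-section were previously known as collapsing solutions of the untrapped equation [15].

## 5. Conclusions

The NPSE estimates the critical number of a bright soliton by prescribing its transverse shape. For solitons with vorticity, we have replaced that estimate by rigorous results for the 3D GPE. There is a single threshold, with stable solitons at every smaller coupling. It obeys the bounds (1.3), and in particular it exceeds $2/3$ for every $S\ge1$. Its first two asymptotic terms are given by Eq. (4.8). The growth is as $\sqrt S$, so the NPSE overestimates $N_c$ by a factor that diverges with $S$. The reason is that its profile ties the thickness of the ring to the radius, whereas the true ring can become thin at an almost fixed radius.

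These results have three limits. The stability we prove is against perturbations that preserve the vorticity. Perturbations that break the axial symmetry can split a vortex soliton below its collapse threshold [16], and we have not studied them. The upper bounds concern metastable solitons and ground states as defined in §3, and not excited stationary states. Finally, we have not revised the numerical value of the threshold at $S=0$.
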